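# The exact rate of rapid decay on connected Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterji, Pittet and Saloff-Coste classified the connected Lie groups with property RD. We determine the growth of the best constant in $\|f*u\|_p\le C\|f\|_r\|u\|_p$, for $f$ supported in a ball of radius $R$, on every connected Lie group and for all $1<r,p<\infty$. The constant either grows exponentially or obeys an explicit two-sided estimate that is uniform in $r$, $p$ and $R$. This gives the optimal exponent in property RD and in its $L^p$ versions, and the exact rate of blow-up of the Kunze–Stein constants in every real rank. We also reduce the same problem for an arbitrary compactly generated locally compact group to its group of components and one volume function.

## 1. Introduction

Let $G$ be a compactly generated locally compact group with left Haar measure $m$. Let $|\cdot|$ be the word length of a compact symmetric generating neighbourhood of the identity, and let $B(R)=\{g:|g|\le R\}$. Write $\lambda_p(f)$ for the operator $u\mapsto f*u$ on $L^p(G)$, and $p'$ for the conjugate exponent. For $1<r,p<\infty$ and $R\ge1$ put
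$$
\mathcal N^G_{r,p}(R)=\sup\{\|\lambda_p(f)\| : \operatorname{supp}f\subset B(R),\ \|f\|_r\le1\}.
$$
Property RD says that $\mathcal N^G_{2,2}$ is polynomially bounded. Property $(\mathrm{RD})_p$ of Liao and Yu [LY] says the same of $\mathcal N^G_{p,p}$.

Unless stated otherwise, the constants $c,C>0$ and those implicit in $\asymp$ depend only on the group, its Haar measure and its generating set. **They do not depend on $r$, $p$ or $R$.** One always has
$$
c\le \mathcal N^G_{r,p}(R)\le m(B(R))^{1/r'}\le Ce^{CR/r'}. \tag{1}
$$
The lower bound comes from $1_{B(1)}*1_{B(2)}\ge m(B(1))1_{B(1)}$, and the upper bound from Hölder's inequality.

### Previous results

A real Lie algebra is of *type R* if every $\operatorname{ad}X$ has purely imaginary spectrum. The main theorem of [CPS] says that a connected Lie group has RD if and only if its Lie algebra $\mathfrak g$ satisfies
$$
\mathfrak g\text{ is the direct product of a semisimple algebra and an algebra of type R.}\tag{$*$}
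$$
Either factor may be zero. Mustapha [M] proved an analogue for $p$-adic algebraic groups, and Garncarek [Ga] proved a general permanence theorem for extensions.

The best quantitative results I know of are the following. For a semisimple group, $\ell$ denotes the real rank and $b$ the number of indivisible positive restricted roots.

* For amenable groups, $\mathcal N_{r,p}(R)=m(B(R))^{1/r'}$; see [Jo], [N], [LY].
* For semisimple groups with finite centre, $\mathcal N_{2,2}(R)\le CR^{(\ell+2b)/2}$; see [Her], [CPS], [Bo]. Anker's estimate [A] shows that this is sharp. For general groups satisfying $(*)$, the argument of [CPS] gives an exponent but does not identify the optimal one.
* Lafforgue proved that RD implies $(\mathrm{RD})_p$ for $1<p<2$. Pisier's proof, in [LY, §4], gives $\mathcal N_{p,p}\le\mathcal N_{2,2}^{2/p'}$. For semisimple groups with finite centre the resulting exponent is $(\ell+2b)/p'$.
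* For the same groups, $\mathcal N_{r,p}$ is bounded when $r<p\le2$. This is the Kunze–Stein phenomenon [KS], [C1]. In real rank one, endpoint Lorentz-space versions are due to Cowling, Meda and Setti (see [C2]) and to Ionescu [I]. The former gives the exponent $1/p'$ for $\mathcal N_{p,p}$, $p<2$, in that case.
* For unimodular groups violating $(*)$, the argument of [CPS], which rests on Varopoulos' random walk estimates, gives $\mathcal N_{2,2}(R)\ge c\exp(cR^{1/3})$.

### New results

Let $G$ be a connected Lie group, and let $N$ be its amenable radical, that is, its largest closed normal amenable subgroup. Then $S=G/N$ is semisimple with trivial centre and no compact factors. Let $\ell$ and $b$ be the integers attached to $S$ as above. Let $G_K\subset G$ be the preimage of a maximal compact subgroup $K$ of $S$. When $(*)$ holds, $G_K$ is a connected Lie group of polynomial growth (Lemma 2). We let $d$ be its degree of growth.

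**Theorem A.** *Let $G$ be a connected Lie group.*

1. *If $(*)$ fails, then $\mathcal N^G_{r,p}(R)\ge c\,e^{cR/r'}$ for all $1<r,p<\infty$ and $R\ge1$.*
2. *If $(*)$ holds, then for all $1<r\le p\le2$ and $R\ge1$, with the convention $1/0=\infty$,*
$$
\boxed{\ \mathcal N^G_{r,p}(R)\ \asymp\ R^{d/r'}\,\min\Big\{R,\frac1{p-r}\Big\}^{\ell/r'}\min\Big\{R,\frac1{2-r}\Big\}^{b}.\ }
$$
3. *If $(*)$ holds, then $\mathcal N^G_{r,p}=\mathcal N^G_{r,p'}$. In the remaining range $r>\min(p,p')$, the function $\mathcal N^G_{r,p}$ grows exponentially if $\ell>0$, and is $\asymp R^{d/r'}$ if $\ell=0$.*

The case $r=p=2$ contains the theorem of [CPS]. Our proof uses neither that theorem nor Varopoulos' estimates.

**Corollary 1 (optimal exponents).** *Let $G$ be a noncompact connected Lie group satisfying $(*)$, and fix $1<p\le2$. Put*
$$
D_2=d+\ell+2b,\qquad D_p=d+\ell\quad(p<2).
$$
*Then $\mathcal N^G_{p,p}(R)\asymp R^{D_p/p'}$, with constants depending on $p$. An inequality*
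$$\|\lambda_p(f)\|\le C_{p,\gamma}\|(1+|\cdot|)^\gamma f\|_p$$
*holds for all compactly supported $f\in L^p(G)$ if and only if $\gamma>D_p/p'$.*

**Corollary 2 (gap).** *If a connected Lie group satisfies $\liminf_{R\to\infty}R^{-1}\log\mathcal N_{r,p}(R)=0$ for one pair $(r,p)$, then it has RD. In particular, the properties $(\mathrm{RD})_p$, $1<p\le2$, are all equivalent for connected Lie groups.*

**Corollary 3 (Kunze–Stein constants).** *Let $G$ be a connected semisimple Lie group with finite centre. For $1<r<p\le2$, the norm of convolution $L^r(G)\times L^p(G)\to L^p(G)$ is*
$$\asymp(p-r)^{-\ell/r'}(2-r)^{-b}.$$

For example, on $SL_n(\mathbb R)$ with $p<2$ the optimal exponent is $(n-1)/p'$, whereas the earlier bound was $(n^2-1)/p'$. On the universal cover of $SL_2(\mathbb R)$ we have $d=\ell=b=1$. The optimal exponent there is $2$ for $p=2$ and $2/p'$ for $p<2$.

The second theorem removes the connectedness assumption. Write $F_1\approx F_2$ if $F_1(R)\le CF_2(CR)$ and $F_2(R)\le CF_1(CR)$ for all $R\ge1$.

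**Theorem B.** *Let $G$ be any compactly generated locally compact group. Let $N$ be the amenable radical of the identity component $G^\circ$, let $S=G^\circ/N$, and let $v(R)=m_N(N\cap B(R))$. Then*
$$
\mathcal N^G_{r,p}\approx v^{1/r'}\,\mathcal N^S_{r,p}\,\mathcal N^{G/G^\circ}_{r,p},
$$
*where the middle factor is given by Theorem A. Thus, for $1<p\le2$, the group $G$ has $(\mathrm{RD})_p$ if and only if $G/G^\circ$ has $(\mathrm{RD})_p$ and $v$ is polynomially bounded.*

*If $G/G^\circ$ is compact and $W$ is a compact normal subgroup with $G/W$ a Lie group, then $\mathcal N^G_{r,p}\approx\mathcal N^{(G/W)^\circ}_{r,p}$.*

For $p=2$, the sufficiency in this criterion also follows from [Ga] and [CPS].

The main step is the upper bound for semisimple groups of higher rank (§5). Averaging over $K$, which settles the case $r=p=2$, does not give it. We follow the strategy of Kunze–Stein and Cowling [KS], [C1], which combines the Plancherel theorem with analytic continuation of the principal series. Cowling's use of fibrations of the flag manifold also lies behind Lemma 3. There we change the Iwasawa cocycle by a coboundary adapted to the two test vectors, so that it acquires a uniform exponential moment. The problem then becomes a weighted inequality on $\mathbb R^\ell$.

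## 2. Amenable normal subgroups

Let $N$ be a closed normal amenable subgroup of a compactly generated locally compact group $G$, and let $q:G\to Q=G/N$ be the quotient map. Give $Q$ the generating set $q(B(1))$, so that $B_Q(R)=q(B(R))$. Put
$$f^\flat(xN)=\int_Nf(xn)\,dn,\qquad v(R)=m_N(N\cap B(R)).$$
Normalize the left Haar measures so that $\int_Gf=\int_Qf^\flat$. Choosing coset representatives in $B(R)$ shows that
$$
(1_{B(R)})^\flat\le v(2R)\,1_{B_Q(R)},\qquad (1_{B(2R)})^\flat\ge v(R)\,1_{B_Q(R)}.\tag{2}
$$

The first assertion of the next lemma is a standard consequence of the ideas of Reiter and Herz. We include a proof, which does not assume unimodularity.

**Lemma 1.** *If $0\le f\in L^1(G)$ has compact support, then $\|\lambda_p^G(f)\|=\|\lambda_p^Q(f^\flat)\|$. Moreover,*
$$
\mathcal N^G_{r,p}(R)\le v(2R)^{1/r'}\mathcal N^Q_{r,p}(R),\qquad \mathcal N^G_{r,p}(2R)\ge v(R)^{1/r'}\mathcal N^Q_{r,p}(R).\tag{3}
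$$

*Proof.* Throughout the paper, $\langle u,w\rangle=\int uw$ is the bilinear pairing.

For $u,w\in C_c(G)$, put $\tilde u=((|u|^p)^\flat)^{1/p}$ and $\tilde w=((|w|^{p'})^\flat)^{1/p'}$. Then $\|\tilde u\|_p=\|u\|_p$ and $\|\tilde w\|_{p'}=\|w\|_{p'}$. Hölder's inequality on each coset gives $|\langle f*u,w\rangle|\le\langle f^\flat*\tilde u,\tilde w\rangle$. Hence $\|\lambda_p^G(f)\|\le\|\lambda_p^Q(f^\flat)\|$.

Conversely, let $\tilde u,\tilde w\in C_c(Q)$ be arbitrary nonnegative functions. Choose $0\le h\in C_c(G)$ with $h^\flat=1$ on both their supports. By Reiter's characterization of amenability, there is a net of probability densities $a_j\in C_c(N)$ with $\|a_j(n^{-1}\cdot)-a_j\|_1\to0$ uniformly for $n$ in compact sets. Put $h_j(x)=\int_Nh(xn)a_j(n^{-1})\,dn$. For $y\in N$,
$$h_j(xy)=\int_Nh(xn)\,a_j(n^{-1}y)\,dn.$$
It follows that $h_j^\flat=h^\flat$, and that
$$\|h_j(x\,\cdot)-h^\flat(xN)a_j\|_{L^1(N)}\longrightarrow0$$
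uniformly for $x$ in compact sets.

Put $u_j=(\tilde u\circ q)h_j^{1/p}$ and $w_j=(\tilde w\circ q)h_j^{1/p'}$. Then $\|u_j\|_p=\|\tilde u\|_p$ and $\|w_j\|_{p'}=\|\tilde w\|_{p'}$. Let $g$ range over $\operatorname{supp}f$, and let $x$ range over a compact set whose image contains $\operatorname{supp}\tilde w$. Whenever $\tilde u(g^{-1}xN)\tilde w(xN)\ne0$, the functions $h_j(g^{-1}x\,\cdot)$ and $h_j(x\,\cdot)$ are probability densities on $N$. Their $L^1$ distance tends to zero uniformly. Since $s^{1/p}t^{1/p'}\ge\min(s,t)$ for $s,t\ge0$, we obtain
$$\liminf_j\langle f*u_j,w_j\rangle\ge\langle f^\flat*\tilde u,\tilde w\rangle.$$
This proves the equality of norms.

For (3) it suffices to consider nonnegative functions. If $f$ is supported in $B(R)$, then (2) and Hölder's inequality give $\|f^\flat\|_r\le v(2R)^{1/r'}\|f\|_r$. This proves the first inequality.

If $F\ge0$ is supported in $B_Q(R)$, put $\omega=(1_{B(2R)})^\flat$ and $f=1_{B(2R)}\cdot((F/\omega)\circ q)$, with $0/0=0$. Then $f^\flat=F$, and
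$$\|f\|_r^r=\int_{B_Q(R)} F^r\omega^{1-r}\le v(R)^{1-r}\|F\|_r^r.$$
This proves the second. ∎

## 3. The growth of the amenable radical

We use two classical facts.

* A connected Lie group of type R has volume growth $\asymp R^d$ for an integer $d\geq 0$. Every other connected Lie group has exponential growth [Gu], [Je].
* A closed cocompact subgroup of a compactly generated locally compact group is compactly generated. It is also undistorted: its own word length is comparable to the restricted one [CH].

Let $G$ be a connected Lie group. Fix a Levi subalgebra of $\mathfrak g$. Let $\mathfrak s$ be the sum of its noncompact simple ideals, and let $\mathfrak n$ be the sum of its compact simple ideals and the radical. Thus $\mathfrak g=\mathfrak s\ltimes\mathfrak n$.

The adjoint action on $\mathfrak g/\mathfrak n$ defines a surjection $q:G\to S=\operatorname{Int}(\mathfrak s)$. Its kernel $N$ has Lie algebra $\mathfrak n$. The group $N^\circ$ is solvable-by-compact. The group $N/N^\circ$ is discrete and normal in the connected group $G/N^\circ$, hence central. So $N$ is amenable. Since $S$ has no nontrivial closed normal amenable subgroup, $N$ is the amenable radical of $G$.

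**Lemma 2.** *If $(*)$ fails, then $v(R)\ge ce^{cR}$. If $(*)$ holds, then $G_K$ is connected of type R, and $v(R)\asymp R^d$, where $d$ is the degree of growth of $G_K$.*

*Proof.* We first show that $(*)$ is equivalent to the condition
$$\operatorname{ad}X|_{\mathfrak n}\text{ has purely imaginary spectrum for every }X\in\mathfrak g.\tag{4}$$
Assume $(*)$, and move the compact simple ideals of the semisimple factor into the factor of type R. An algebra of type R has no noncompact simple subalgebra, so this enlarged factor is $\mathfrak n$. Thus (4) holds.

Conversely, assume (4), and let $\mathfrak s=\mathfrak k+\mathfrak p$ be a Cartan decomposition. Elements of $\mathfrak p$ are diagonalizable over $\mathbb R$ in every finite-dimensional real representation of $\mathfrak s$. By (4), they act trivially on $\mathfrak n$. Since $\mathfrak p$ generates $\mathfrak s$, we get $\mathfrak g=\mathfrak s\times\mathfrak n$ with $\mathfrak n$ of type R.

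*Suppose that (4) fails for $X$.* Form $G_X=\mathbb R\ltimes N^\circ$, where $t$ acts by conjugation by $\exp(tX)$. This connected Lie group is not of type R, so it has exponential growth. Write its elements as products $t\cdot n$. In these coordinates $dt\,dn$ is a left Haar measure.

The maps $t\cdot n\mapsto t\in\mathbb R$ and $t\cdot n\mapsto\exp(tX)n\in G$ are continuous homomorphisms. Hence $t\cdot n\in B_{G_X}(R)$ implies $|t|\le CR$ and $|n|_G\le CR$. Therefore
$$ce^{cR}\le m_{G_X}(B_{G_X}(R))\le 2CR\,v(CR).$$
Since $v(1)>0$, the first assertion follows.

*Suppose that (4) holds.* Then $q(g)=\operatorname{Ad}(g)|_{\mathfrak s}$, so $N$ centralizes $\exp\mathfrak s$. Let $S=KAU$ be an Iwasawa decomposition. Since $AU$ is simply connected, the inclusion of its Lie algebra in $\mathfrak s\subset\mathfrak g$ integrates to a homomorphism $\sigma:AU\to G$ with $q\sigma=\mathrm{id}$.

The map $(y,n)\mapsto\sigma(y)n$ is therefore an isomorphism from the direct product $AU\times N$ onto $q^{-1}(AU)$. This subgroup is closed and cocompact in $G$. Its direct factor $N$ is consequently compactly generated and undistorted in $G$.

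The group $G_K$ is connected, because $G/G_K=S/K$ is simply connected. Its Lie algebra $\mathfrak k\times\mathfrak n$ is of type R. The subgroup $N$ is cocompact in $G_K$, so the word lengths of $G$ and $G_K$ are comparable on $N$. Now apply (2) to the pair $N\subset G_K$ and integrate over the compact quotient. This gives $v(R)\approx m_{G_K}(B_{G_K}(R))\asymp R^d$, and hence $v(R)\asymp R^d$. ∎

## 4. Semisimple groups: notation and known facts

In §§4–6, $S=KAU$ is a nontrivial connected semisimple Lie group with trivial centre and no compact factors. Let $\mathfrak a$ be the Lie algebra of $A$, with its Euclidean norm and open positive chamber $\mathfrak a^+$. Let $\Sigma_0^+$ be the set of indivisible positive roots, $m_\alpha$ the root multiplicities, and $\rho$ the half-sum of the positive roots counted with multiplicity. Thus $\dim\mathfrak a=\ell$ and $|\Sigma^+_0|=b$.

We use the balls $B(R)=\{k e^Xk':k,k'\in K,\ \|X\|\le R\}$ in place of word balls. Each family is contained in the other after multiplying $R\geq1$ by a constant. In view of (1), this does not affect the estimates to be proved.

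Let $P=MAU$ be the minimal parabolic subgroup. Give $\mathcal B=S/P=K/M$ its $K$-invariant probability measure $dx$. Define $H(g)\in\mathfrak a$ by $g\in Ke^{H(g)}U$, and put $\beta(g,kM)=H(g^{-1}k)$. Then
$$\beta(gh,x)=\beta(g,x)+\beta(h,g^{-1}x),\qquad \|\beta(e^X,x)\|\le\|X\|.\tag{5}$$
For $\zeta\in\mathfrak a_{\mathbb C}^*$, the spherical principal series and the spherical function are
$$\pi_\zeta(g)\xi(x)=e^{-(\zeta+\rho)(\beta(g,x))}\xi(g^{-1}x),\qquad\varphi_\zeta(g)=\langle\pi_\zeta(g)1,1\rangle.$$
We need the following standard results.

**(F1) Radon–Nikodym derivatives** ([Kn], [Hel]). Let $P'\supset P$ be a parabolic subgroup. Let $\rho'\in\mathfrak a^*$ be the half-sum, with multiplicities, of the roots of its unipotent radical. Then $x\mapsto\rho'(\beta(g,x))$ factors through $S/P'$. For every $\phi\ge0$ on $\mathcal B$ that factors through $S/P'$,
$$\int_{\mathcal B}e^{-2\rho'(\beta(g,x))}\phi(g^{-1}x)\,dx=\int_{\mathcal B}\phi(x)\,dx.$$
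In particular, $\pi_\zeta$ is isometric on $L^p(\mathcal B)$ when $\operatorname{Re}\zeta=(2/p-1)\rho$.

**(F2) Herz's principle** ([Her], [C2]). Let $\theta=2/p-1$. For $0\le f\in L^1(S)$,
$$\int_Sf\varphi_{\theta\rho}\le\|\lambda_p(f)\|\le\|\pi_{\theta\rho}(f)\|_{L^p(\mathcal B)\to L^p(\mathcal B)}.$$
The left inequality is Herz's formula for $K$-bi-invariant functions, applied to the average of $f$ over $K\times K$.

**(F3) Plancherel inequality** ([HC], [Hel, Ch. IV]). Put $\varpi(\mu)=\prod_{\alpha\in\Sigma_0^+}\langle\alpha,\mu\rangle$. For $f\in L^1\cap L^2(S)$,
$$\int_{\mathfrak a^*}\|\pi_{i\mu}(f)\|_{2\to2}^2\ \varpi(\mu)^2(1+\|\mu\|)^{-b}\,d\mu\le C\|f\|_2^2.$$
To obtain this, keep only the spherical principal series in Harish-Chandra's Plancherel formula, and bound the operator norm by the Hilbert–Schmidt norm. By the Gindikin–Karpelevich formula, the Plancherel density of this series is
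$$|\mathbf c(\mu)|^{-2}\asymp\prod_{\alpha\in\Sigma_0^+}\langle\alpha,\mu\rangle^2(1+|\langle\alpha,\mu\rangle|)^{m_\alpha+m_{2\alpha}-2},$$
and $m_\alpha\ge1$.

**(F4) Anker's estimate** ([A]). For $X\in\overline{\mathfrak a^+}$,
$$\varphi_0(e^X)\asymp e^{-\rho(X)}\prod_{\alpha\in\Sigma_0^+}(1+\alpha(X)).$$

**(F5) The noncompact picture** ([Hel, Ch. IV, §6]). Let $\bar U$ be the unipotent subgroup opposite to $U$, with suitably normalized Haar measure. Then
$$\varphi_\zeta(e^X)=e^{(\zeta-\rho)(X)}\int_{\bar U}e^{(\zeta-\rho)(H(e^X\bar ue^{-X}))}e^{-(\zeta+\rho)(H(\bar u))}\,d\bar u.$$
Moreover, $\rho(H(e^X\bar ue^{-X}))\le\rho(H(\bar u))$ for $X\in\mathfrak a^+$ and $\bar u\in\bar U$.

## 5. The upper bound

### 5.1. A cocycle with an exponential moment

Let $P_1,\dots,P_\ell$ be the maximal proper parabolic subgroups containing $P$. Let $\rho_1,\dots,\rho_\ell$ be the corresponding half-sums from (F1). Each $\rho_j$ is nonzero and orthogonal to all simple roots except the $j$-th. Hence the $\rho_j$ form a basis of $\mathfrak a^*$, and
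$$\|X\|_*=\max_j|\rho_j(X)|$$
is a norm on $\mathfrak a$. Let
$$E_j\phi(kM)=\int_{K\cap P_j}\phi(kk'M)\,dk'$$
be the conditional expectation onto the functions that factor through $S/P_j$.

Let $\xi,\eta$ be Borel functions on $\mathcal B$ of $L^2$ norm $1$, whose moduli are bounded above and bounded away from zero. Such functions are dense in the unit sphere of $L^2(\mathcal B)$. Define bounded maps $Y_\xi,Y_\eta:\mathcal B\to\mathfrak a$ by
$$\rho_j(Y_\xi)=\tfrac12\log E_j|\xi|^2,\qquad \rho_j(Y_\eta)=\tfrac12\log E_j|\eta|^2\qquad(1\le j\le\ell),$$
and put
$$Z(g,x)=-\beta(g,x)+Y_\xi(g^{-1}x)-Y_\eta(x).$$

**Lemma 3.** *For every $g\in S$,*
$$\int_{\mathcal B}e^{\|Z(g,x)\|_*}\,|\pi_0(g)\xi(x)|\,|\eta(x)|\,dx\le2\ell.$$

*Proof.* Fix $j$. The function
$$e^{2\rho_j(Z(g,x))}=e^{-2\rho_j(\beta(g,x))}\frac{(E_j|\xi|^2)(g^{-1}x)}{(E_j|\eta|^2)(x)}$$
factors through $S/P_j$. When integrating it against $|\eta|^2$, we may therefore replace $|\eta|^2$ by $E_j|\eta|^2$. By (F1),
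$$\int e^{2\rho_j(Z(g,x))}|\eta(x)|^2dx=\int e^{-2\rho_j(\beta(g,x))}(E_j|\xi|^2)(g^{-1}x)\,dx=1.\tag{6}$$

By (5),
$$-Z(g,gy)=-\beta(g^{-1},y)+Y_\eta(gy)-Y_\xi(y).$$
The right side is the function $Z$ formed with $\xi$ and $\eta$ interchanged, evaluated at $(g^{-1},y)$. Thus (F1) for $P$, followed by (6) for the interchanged pair, gives
$$\int e^{-2\rho_j(Z(g,x))}|\pi_0(g)\xi(x)|^2dx=\int e^{-2\rho_j(Z(g,gy))}|\xi(y)|^2dy=1.\tag{7}$$

Since $\|\pi_0(g)\xi\|_2=\|\eta\|_2=1$, the Cauchy–Schwarz inequality together with (6) and (7) yields
$$\int e^{\pm\rho_j(Z)}|\pi_0(g)\xi||\eta|\le1.$$
Sum over $j$ and over the two signs. ∎

### 5.2. The unitary principal series

**Proposition 4.** *Let $0<\varepsilon<1$ and $1/s=(1+\varepsilon)/2$. For every $t\in\mathbb R$ and every bounded compactly supported $f$,*
$$\|\pi_{it\rho}(f)\|_{2\to2}\le C\,\varepsilon^{-\ell/s'}\Big(\frac{1+|t|}{\varepsilon+|t|}\Big)^b\|f\|_s,$$
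*where $C$ depends only on $S$.*

*Proof.* Fix $t$, and fix $\xi,\eta$ as in §5.1. None of the constants below depends on $t,\varepsilon,\xi,\eta$ or $f$.

Let $\mathcal Af$ be the image under $Z:S\times\mathcal B\to\mathfrak a$ of the complex measure
$$f(g)\,(\pi_{it\rho}(g)\xi)(x)\,\eta(x)\,dg\,dx.$$
It is a compactly supported measure on $\mathfrak a$ that depends linearly on $f$. Since $|\pi_{it\rho}(g)\xi|=|\pi_0(g)\xi|$, Lemma 3 gives
$$\int_{\mathfrak a}e^{\|X\|_*}\,d|\mathcal Af|(X)\le2\ell\|f\|_1.\tag{8}$$

The Fourier transform $F(\mu)=\int e^{i\mu(X)}\,d\mathcal Af(X)$ is entire, and $F(0)=\langle\pi_{it\rho}(f)\xi,\eta\rangle$. For real $\mu$, the definition of $Z$ gives
$$F(\mu)=\big\langle\pi_{i(t\rho+\mu)}(f)\big(e^{i\mu(Y_\xi)}\xi\big),\ e^{-i\mu(Y_\eta)}\eta\big\rangle.$$
Both test vectors have norm $1$, so
$$|F(\mu)|\le\|\pi_{i(t\rho+\mu)}(f)\|_{2\to2}\qquad(\mu\in\mathfrak a^*).\tag{9}$$

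Fix $\chi\in C_c^\infty(\mathfrak a)$ with $\int\chi=1$, and define $\chi_t$ by
$$\widehat{\chi_t}(\mu)=(1+|t|)^{-b}\varpi(t\rho+\mu)\widehat\chi(\mu).$$
Since $\varpi$ is a polynomial of degree $b$, the function $\chi_t$ is a linear combination of derivatives of $\chi$ of order at most $b$, with coefficients bounded uniformly in $t$. Put $Tf=\chi_t*\mathcal Af$, the convolution being on $\mathfrak a$. By (8),
$$\|e^{\|\cdot\|_*}Tf\|_{L^1(\mathfrak a)}\le C\|f\|_1.$$

The rapid decrease of $\widehat\chi$ gives, for real $\mu$,
$$|\widehat{\chi_t}(\mu)|^2\le C\varpi(t\rho+\mu)^2(1+\|t\rho+\mu\|)^{-b}.$$
By (9), (F3) and the Euclidean Plancherel theorem,
$$\|Tf\|_{L^2(\mathfrak a)}\le C\|f\|_2.$$
The Riesz–Thorin theorem with change of weights [SW], applied to these two bounds for the linear operator $T$, gives
$$\|e^{\varepsilon\|\cdot\|_*}Tf\|_{L^s(\mathfrak a)}\le C\|f\|_s.\tag{10}$$

Choose $c_0\in(0,1)$ such that $c_0|\rho(X)|\le\|X\|_*/2$ for all $X$, and $|\widehat\chi(z\rho)|\ge1/2$ for all complex $z$ with $|z|\le c_0$. For $|z|\le c_0\varepsilon$, Hölder's inequality and (10) give
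$$|\widehat{Tf}(z\rho)|\le C\|e^{-\varepsilon\|\cdot\|_*/2}\|_{L^{s'}(\mathfrak a)}\|f\|_s\le C\varepsilon^{-\ell/s'}\|f\|_s.$$
We have $\widehat{Tf}=\widehat{\chi_t}F$ and $\varpi(t\rho+z\rho)=(t+z)^b\varpi(\rho)$, with $\varpi(\rho)>0$. Hence
$$|t+z|^b\,|F(z\rho)|\le C(1+|t|)^b\varepsilon^{-\ell/s'}\|f\|_s\qquad(|z|\le c_0\varepsilon).$$

If $|t|\ge c_0\varepsilon/2$, take $z=0$ and note that $|t|\ge c(\varepsilon+|t|)$. Otherwise $|t+z|\ge c_0\varepsilon/2\ge c(\varepsilon+|t|)$ on the circle $|z|=c_0\varepsilon$, and we apply the maximum principle to $z\mapsto F(z\rho)$. In both cases $|F(0)|$ satisfies the asserted bound. Take the supremum over $\xi$ and $\eta$. ∎

### 5.3. Convolution on $L^p$

For the rest of §§5–6, put
$$\theta=\frac2p-1,\qquad\delta=\frac1r-\frac1p.$$

**Proposition 5.** *For $1<r<p\le2$ and $f\in L^r(S)$,*
$$\|\lambda_p(f)\|\le C\,\delta^{-\ell/r'}(\delta+\theta)^{-b}\|f\|_r.$$

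*Proof.* Put $\varepsilon=p'\delta=1-p'/r'\in(0,1)$ and $1/s=(1+\varepsilon)/2$. Since $1-\theta=2/p'$, we have
$$\frac{1-\theta}{s'}=\frac1{r'},\qquad\frac{1-\theta}s+\theta=\frac1r,\qquad\varepsilon\ge\delta.$$
By (F2) and density, it suffices to bound $\langle\pi_{\theta\rho}(f)\xi,\eta\rangle$ for nonnegative simple functions with $\|f\|_r=\|\xi\|_p=\|\eta\|_{p'}=1$ and $f$ compactly supported.

For $0\le\operatorname{Re}z\le1$ put
$$f_z=f^{\,r((1-z)/s+z)},\qquad\xi_z=\xi^{\,p(1+z)/2},\qquad\eta_z=\eta^{\,p'(1-z)/2}.$$
Each is defined to be zero where the original function vanishes. The function
$$\Phi(z)=\Big(\frac{\varepsilon+z}{1+z}\Big)^b\langle\pi_{z\rho}(f_z)\xi_z,\eta_z\rangle$$
is bounded and continuous on the strip, and holomorphic in its interior.

On $\operatorname{Re}z=0$ we have $\|f_z\|_s=\|\xi_z\|_2=\|\eta_z\|_2=1$. Proposition 4 gives $|\Phi(z)|\le C\varepsilon^{-\ell/s'}$.

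On $\operatorname{Re}z=1$ we have $\|f_z\|_1=\|\xi_z\|_1=\|\eta_z\|_\infty=1$, and $\pi_{z\rho}$ is isometric on $L^1(\mathcal B)$. Hence $|\Phi(z)|\le1$.

The three lines theorem gives $|\Phi(\theta)|\le C\varepsilon^{-\ell/r'}$. Since $(f_\theta,\xi_\theta,\eta_\theta)=(f,\xi,\eta)$, we conclude that
$$\langle\pi_{\theta\rho}(f)\xi,\eta\rangle\le C\varepsilon^{-\ell/r'}(\varepsilon+\theta)^{-b}\le C\delta^{-\ell/r'}(\delta+\theta)^{-b}.\qquad∎$$

For $1<r\le p\le2$ and $R\ge1$, define
$$R_1=\min\Big\{R,\frac1\delta\Big\},\qquad R_2=\min\Big\{R,\frac1{2\delta+\theta}\Big\}.$$
Here $\delta\asymp p-r$, and $2\delta+\theta=(2-r)/r\asymp2-r$. Also $1\le R_2\le R_1\le R$.

**Proposition 6.** *For $1<r\le p\le2$ and $R\ge 1$,*
$$\mathcal N^S_{r,p}(R)\le CR_1^{\ell/r'}R_2^b.$$

*Proof.* Define $r_0\in(1,r)$ by $1/r_0=1/r+1/(2r'R)$, and put $\delta_0=\delta+1/(2r'R)<1$. If $f$ is supported in $B(R)$, then
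$$\|f\|_{r_0}\le m(B(R))^{1/(2r'R)}\|f\|_r\le C\|f\|_r.$$
Proposition 5 for the pair $(r_0,p)$ gives
$$\mathcal N^S_{r,p}(R)\le C\delta_0^{-\ell/r_0'}(\delta_0+\theta)^{-b}.$$

Since $r_0'\ge r'$ and $\delta_0\ge1/(2r'R_1)$,
$$\delta_0^{-\ell/r_0'}\le(2r'R_1)^{\ell/r'}\le CR_1^{\ell/r'}.$$
If $r'\le4$, then $\delta_0+\theta\ge\delta+\theta+1/(8R)\ge1/(8R_2)$. If $r'>4$, then $2\delta+\theta>1/2$, so $\delta_0+\theta>1/4$. In both cases $(\delta_0+\theta)^{-b}\le CR_2^b$. ∎

## 6. The lower bound

By (F2) and duality,
$$\mathcal N^S_{r,p}(R)\ge\|\varphi_{\theta\rho}\|_{L^{r'}(B(R))}.\tag{11}$$

**Proposition 7.** *Let $1<p\le2$, $1<r<\infty$ and $R\ge1$. Then*
$$\|\varphi_{\theta\rho}\|_{L^{r'}(B(R))}\ge\begin{cases}cR_1^{\ell/r'}R_2^b,&r\le p,\\ c\,e^{c|\delta|R},&r>p.\end{cases}$$

*Proof.* Put $\Psi(X)=e^{(1-\theta)\rho(X)}\varphi_{\theta\rho}(e^X)$. By (F5),
$$\Psi(X)=\int_{\bar U}e^{-(1-\theta)\rho(H(e^X\bar ue^{-X}))}e^{-(1+\theta)\rho(H(\bar u))}\,d\bar u.$$
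Since $\theta<1$, the inequality in (F5) shows that $\tau\mapsto\Psi(\tau X)$ is nondecreasing on $[0,\infty)$ for each $X\in\mathfrak a^+$. In particular, $\Psi\ge\Psi(0)=1$ on $\mathfrak a^+$.

Fix a compact set $\Omega\subset\mathfrak a^+$ with nonempty interior, contained in the unit ball. In Cartan coordinates, the density of Haar measure is a constant multiple of $\prod_{\alpha>0}(\sinh\alpha(X))^{m_\alpha}$. This is at least $ce^{2\rho(X)}$ for $X\in\tau\Omega$ and $\tau\ge1$. Since $2/r'-(1-\theta)=-2\delta$, we get
$$\|\varphi_{\theta\rho}\|_{L^{r'}(B(R))}\ge c\,\tau^{\ell/r'}\inf_{X\in\Omega}\Psi(\tau X)e^{-2\delta\tau\rho(X)}\qquad(1\le\tau\le R).\tag{12}$$

If $r>p$, then $\delta<0$, and taking $\tau=R$ gives the claim.

If $r\le p$, take $\tau=R_1$. As $\delta R_1\le1$, the exponential factor in (12) is bounded below. As $\theta R_2\le1$, the bound on $\beta$ in (5) gives $\varphi_{\theta\rho}(e^{R_2X})\ge c\,\varphi_0(e^{R_2X})$ for $X\in\Omega$. By monotonicity and (F4),
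$$\Psi(R_1X)\ge\Psi(R_2X)\ge c\,e^{R_2\rho(X)}\varphi_0(e^{R_2X})\ge cR_2^b.$$
Substituting this in (12) finishes the proof. ∎

## 7. Proofs of Theorem A and its corollaries

*Proof of Theorem A.* Apply Lemma 1 to the amenable radical $N$, so that $Q=S$.

If $(*)$ fails, then (3), Lemma 2 and the lower bound in (1) give part 1.

Suppose that $(*)$ holds. Then $v(R)\asymp R^d$ by Lemma 2. If $S$ is trivial, then $\ell=b=0$, and (3) gives $\mathcal N^G_{r,p}(R)\asymp R^{d/r'}$ for all $r,p$.

Otherwise, Propositions 6 and 7 and (11) give
$$\mathcal N^S_{r,p}(R)\asymp R_1^{\ell/r'}R_2^b\qquad(1<r\le p\le2).$$
Doubling $R$ changes the right side by a factor of at most $2^{\ell+b}$. So (3) gives part 2, with (1) covering the range $1\le R\le2$.

Under $(*)$ the group $G$ is unimodular, since every $\operatorname{ad}X$ has trace zero. The transpose of $\lambda_p(f)$ is then $\lambda_{p'}(\check f)$, where $\check f(g)=f(g^{-1})$, and $\|\check f\|_r=\|f\|_r$. Hence $\mathcal N^G_{r,p}=\mathcal N^G_{r,p'}$. For $\ell>0$, the exponential growth in part 3 now follows from (3), (11) and the second case of Proposition 7. ∎

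*Proof of Corollary 1.* The first assertion is Theorem A(2) with $r=p$.

Suppose that $\gamma>D_p/p'$. Split $f$ into its restrictions to the sets $\{2^k\le1+|g|<2^{k+1}\}$, $k\ge0$. The first assertion gives
$$\|\lambda_p(f)\|\le C_{p}\sum_{k\ge0}2^{k(D_p/p'-\gamma)}\,\|(1+|\cdot|)^\gamma f\|_p,$$
and the series converges.

Conversely, suppose that the weighted inequality holds for some $\gamma\le D_p/p'$. Then it holds for $\gamma=D_p/p'$. Put $\phi=\varphi_{\theta\rho}\circ q$, or $\phi=1$ if $S$ is trivial. Lemma 1 and (F2) give $\int_Gf\phi\le\|\lambda_p(f)\|$ for compactly supported integrable $f\ge0$. By duality,
$$\int_G\phi(g)^{p'}(1+|g|)^{-D_p}\,dg<\infty.$$
Since $G$ is noncompact, $D_p>0$. Dominated convergence therefore gives $\int_{B(R)}\phi^{p'}=o(R^{D_p})$. But (2), Lemma 2 and Proposition 7 give, for large $R$,
$$\int_{B(2R)}\phi^{p'}\ge v(R)\int_{B_S(R)}\varphi_{\theta\rho}^{p'}\ge c_pR^{D_p}.$$
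This is a contradiction. ∎

*Proof of Corollary 2.* By Theorem A(1), the hypothesis forces $(*)$. Theorem A(2) then gives $(\mathrm{RD})_p$ for every $1<p\le2$. ∎

*Proof of Corollary 3.* Here $G_K$ is compact, so $d=0$. Let $R\to\infty$ in Theorem A(2). ∎

## 8. Proof of Theorem B

We need two elementary observations. For $r=p=2$ they are essentially in [CPS].

**Products.** With the product generating set,
$$\mathcal N^{G_1\times G_2}_{r,p}=\mathcal N^{G_1}_{r,p}\,\mathcal N^{G_2}_{r,p}.$$
Tensor products of functions give the inequality $\ge$. For the converse, let $f$ be supported in the ball of radius $R$, and put $f_1(x)=\|f(x,\cdot)\|_r$ and $u_1(x)=\|u(x,\cdot)\|_p$. Minkowski's inequality gives
$$\|(f*u)(x,\cdot)\|_p\le\mathcal N^{G_2}_{r,p}(R)\,(f_1*u_1)(x).$$
Now take the $L^p(G_1)$ norm.

**Finite index.** If $G_1\subset G$ is an open subgroup of finite index, then $\mathcal N^{G_1}_{r,p}\approx\mathcal N^G_{r,p}$.

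Indeed, $G_1$ is undistorted. For $f$ supported in $G_1$, the operator $\lambda_p^G(f)$ is a direct sum of copies of $\lambda_p^{G_1}(f)$, indexed by the cosets $G_1x$. A general $f$ supported in $B(R)$ is a sum of $[G:G_1]$ left translates of functions supported in $G_1\cap B(R+C)$, each of $L^r$ norm at most $\|f\|_r$.

Now let $G$ be as in Theorem B. By the Gleason–Yamabe theorem, $G^\circ$ is a Lie group modulo a compact normal subgroup. By §3, the group $S=G^\circ/N$ is connected and semisimple, with trivial centre and no compact factors. The subgroup $N$ is invariant under all topological automorphisms of $G^\circ$, so it is normal in $G$. Lemma 1 gives
$$\mathcal N^G_{r,p}\approx v^{1/r'}\mathcal N^{G/N}_{r,p}.$$

We split $G/N$ by the standard argument used in [BM]. Conjugation defines a continuous homomorphism $G/N\to\operatorname{Aut}(S)$. The subgroup $\operatorname{Inn}(S)\cong S$ is open and of finite index in $\operatorname{Aut}(S)$. Its preimage $G_1$ is open and of finite index in $G/N$, and it retracts continuously onto its normal subgroup $S$.

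Hence $G_1=S\times G_2$, where $G_2$ is the kernel of the retraction. The group $G_2\cong G_1/S$ is open and of finite index in $G/G^\circ$. The two observations give
$$\mathcal N^{G/N}_{r,p}\approx\mathcal N^S_{r,p}\,\mathcal N^{G/G^\circ}_{r,p},$$
which proves the formula in Theorem B.

All three factors in that formula are bounded below, and $\mathcal N^S_{p,p}$ is polynomially bounded for $1<p\le2$. The criterion for $(\mathrm{RD})_p$ follows.

Finally, suppose that $G/G^\circ$ is compact. Then the Lie group $G/W$ has finitely many components. Apply Lemma 1 to the compact group $W$, and then pass to the finite-index subgroup $(G/W)^\circ$. ∎
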